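\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=2pt,itemsep=1pt,parsep=0pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assF}{Assumption (F1)--(F2)}
\newtheorem*{assA}{Assumption (A$_\eta$)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Od}{\mathrm O(d)}
\newcommand{\Null}{\mathcal P_0}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\DF}{\Delta_{\mathcal F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
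\DeclareMathOperator{\re}{Re}

\title{Exact tests for invariance under parameterized group actions: compact groups with unknown center and orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetry of a distribution on $\R^d$ is often specified only up to its position: the type of the group is known, but its center, axis or mirror is not. For reflections, an asymptotically valid test is available when the covariance matrix has a simple spectrum and smoothness and moment conditions hold. We remove all these conditions and treat every compact group of rigid motions. We construct a randomized $p$-value that is exactly uniform under every null distribution, for every sample size. It tends to zero exponentially fast under every alternative. It also detects local alternatives at the optimal rate $n^{-1/2}$ around every null distribution with a finite mean, including those whose axis is not identified. The proof rests on the fact that the invariant tensors form an algebraic set whose complex points are, up to a factor $\sqrt3$, no closer to a real tensor than its real points. For reflections in the plane, and for central symmetry in any dimension, we obtain an exact test that is minimax rate optimal in the half-space distance over all distributions.
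\end{abstract}

\section{Introduction}

When a compact group acts in a known way, invariance of a distribution can be tested exactly, by transforming each observation with an independent random element of the group. This device needs no assumption on the distribution. It is no longer available when the action depends on an unknown parameter, because an estimated transformation does not preserve the law of the sample. We show that an exact test exists nevertheless.

Let $G_1,\dots,G_r$ be nontrivial closed subgroups of the orthogonal group $\Od$. Write $\Null$ for the set of probability measures $P$ on $\R^d$ for which there are an index $i$, an orientation $k\in\Od$ and a center $\mu\in\R^d$ such that
\begin{equation}\label{eq:null}
P\text{ is invariant under } x\mapsto \mu+khk^\top(x-\mu)\quad\text{for all }h\in G_i .
\end{equation}
We test $H_0:P\in\Null$ against $H_1:P\notin\Null$. A compact group of rigid motions has a fixed point, so \eqref{eq:null} describes all such groups. If $P$ has a mean, it can serve as $\mu$.

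\paragraph*{Earlier work}
Tests for a known action are developed by \citet{romano}, \citet{chiu} and \citet{huang}, among others. The closest work is that of \citet{source}, who formulate the problem with an unknown parameter and study reflections through an unknown subspace. They assume that the covariance matrix has a simple spectrum, which leaves finitely many candidate mirrors, and they calibrate a Kolmogorov--Smirnov statistic by a smoothed bootstrap. Their test has asymptotic level $\alpha$ if, in addition, $P$ has $4+\eta$ moments and a $C^2$ density with further regularity, and two convergence conditions on the smoothed law hold. Consistency also uses Carleman's condition. They identify continuous groups as the main open challenge.

A conservative test is easy to obtain in general. One rejects when the half-space distance from the empirical measure to $\Null$ exceeds the Vapnik--Chervonenkis bound. Its null rejection probability can be far below $\alpha$, and depends on $P$. The difficulty is to make this probability equal to $\alpha$ on all of $\Null$ while keeping the rate $n^{-1/2}$. The set $\Null$ is singular at laws with additional symmetries, and near such laws the parameter cannot be estimated at that rate.

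Algebraic constructions of tests with constant null rejection probability go back to \citet{linnik} for exponential families. \citet{mccormack} constructs unbiased tests of polynomial hypotheses in multinomial models. \citet{sturma} use unbiased estimators of polynomial constraints to obtain asymptotic validity at singularities. \citet{zhang} study when exact $p$-values exist for composite hypotheses. The fact that the vectors with a given type of symmetry form a real algebraic set is proved by \citet{azzi}, following \citet{schwarz}.

\paragraph*{Our contribution}
We construct a $p$-value $p_n$ with the following properties (Theorems~\ref{thm:main} and~\ref{thm:power}).
\begin{itemize}
\item For every $n$ and every $P\in\Null$, it is exactly uniform on $(0,1)$.
\item For every $P\notin\Null$, its expectation tends to zero exponentially fast.
\item Around every law with a finite mean, it detects local alternatives at the rate $n^{-1/2}$, which is optimal.
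\end{itemize}
The first two statements involve no condition on $P$. They extend the validity and consistency results of \citet{source}, by a different test, to all distributions and to all compact groups of rigid motions. For reflections we also obtain exact tests with the uniform rate $n^{-1/2}$ in the half-space distance (Theorem~\ref{thm:refl}). This holds over all laws when $d=2$. When $d\ge3$ it holds over a class containing the laws allowed by their limit theorem.

The idea is to manufacture fair coins. We find a polynomial that vanishes on the symmetric moment tensors and has no complex zero near a preliminary estimate. The absence of zeros lets us turn its unbiased estimator into a bounded statistic with mean zero under $H_0$ and mean close to one under the alternative.

\paragraph*{Paper organization}
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:alg} contains the geometric results, and Section~\ref{sec:test} builds the test from them. The main theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:cases} treats reflections, and Section~\ref{sec:disc} describes what remains open. All proofs are in the Supplementary Material at the end of the paper.

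\section{Setup}\label{sec:setup}

Throughout, $d\ge2$ and $X_1,\dots,X_n$ are i.i.d.\ with an arbitrary Borel law $P$ on $\R^d$. Tests may use auxiliary randomization, which is included in $\PP_P$ and $\E_P$. Some randomization is needed for exactness, since point masses belong to $\Null$. We write $|\cdot|$ for Hilbert norms, $\|\cdot\|$ for the operator norm and $B(y,R)$ for a closed ball. A rigid motion $g(x)=kx+t$ has linear part $k\in\Od$, and $gP$ is the image of $P$ under $g$.

Let $\mathbb H$ be the Hilbert sum of the symmetric tensor powers of $\R^d$, and define
\[
\Phi(x)=e^{-|x|^2/2}\bigl(x^{\otimes\ell}/\sqrt{\ell!}\,\bigr)_{\ell\ge0}\in\mathbb H .
\]
Then $\langle\Phi(x),\Phi(y)\rangle=e^{-|x-y|^2/2}$, so $\Phi$ has norm one and is smooth and $1$-Lipschitz. We use the Gaussian maximum mean discrepancy \citep{gretton} and the distance defined by the class $\mathcal F$ of closed half-spaces:
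\[
\gamma(P,P')=\Bigl|\int\Phi\,d(P-P')\Bigr|,\qquad \dF(P,P')=\sup_{F\in\mathcal F}|P(F)-P'(F)| .
\]
Both come from norms on finite signed measures that are invariant under rigid motions and bounded by the total variation norm. Let $\Delta(P)$ and $\DF(P)$ be the distances from $P$ to $\Null$ for $\gamma$ and $\dF$, respectively.

\begin{example}\label{ex:groups}
For a nonempty set $\mathcal D\subseteq\{0,\dots,d-1\}$, the groups $\{I_d,\operatorname{diag}(I_j,-I_{d-j})\}$, $j\in\mathcal D$, give symmetry about an unknown affine subspace with dimension in $\mathcal D$. We call this the \emph{reflection hypothesis}. It is the hypothesis of \citet{source}. The group $\mathrm O(d-1)$ gives rotational symmetry about an unknown line, and $\Od$ gives spherical symmetry about an unknown center. Finite groups give polygonal and polyhedral symmetries in an unknown position.
\end{example}

\section{Symmetry and algebraic sets}\label{sec:alg}

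A \emph{tensor representation} of order $L\ge1$ is a $\mathrm{GL}(d)$-invariant subspace $V$ of a finite direct sum of spaces $(\R^d)^{\otimes\ell}$ with $\ell\le L$, where $k$ acts by $k^{\otimes\ell}$. Write $\pi(k)$ for this action and $M=\dim V$. The action extends to complex matrices on the complexification $V_\C$, with $\pi(k^\top)=\pi(k)^\top$ and $\pi(k^*)=\pi(k)^*$. Let $V^G$ be the space of vectors fixed by $G$, and put
\[
N=\bigcup_{i}\bigcup_{k\in\Od}\pi(k)V^{G_i},\qquad
Z=\text{the closure of }\bigcup_{i}\bigcup_{k\in\mathrm O(d,\C)}\pi(k)V_\C^{G_i}.
\]
Thus $N$ is the cone of tensors with the symmetry under test, and $N\subseteq Z$. By the degree of an algebraic set we mean the sum of the degrees of its irreducible components.

\begin{proposition}\label{prop:geom}
The set $Z$ is algebraic, of degree at most $D=2r\,(dL(M+1))^{d(d-1)/2}$. For every $v\in V$,
\begin{equation}\label{eq:hyp}
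\dist(v,Z)\le\dist(v,N)\le\sqrt3\,\dist(v,Z).
\end{equation}
\end{proposition}

In particular $N=Z\cap V$, which recovers the algebraicity result cited above for these representations. What we need is the inequality, which is linear even at singular points of $N$. Its proof uses the decomposition of \citet{mostow} and the convexity argument of \citet{kempf}.

\begin{proposition}\label{prop:poly}
Let $Z\subset\C^M$ be an algebraic set of degree at most $D$. Let $v\in\C^M$ satisfy $\eta=\dist(v,Z)>0$, and put $\lambda=6D^2/\eta$. There is a function $q:(\C^M)^D\to\C$, affine in each argument, such that $q(z,\dots,z)=0$ for all $z\in Z$ and
\begin{equation}\label{eq:q}
|q(z_1,\dots,z_D)-1|\le\exp\bigl(\lambda\max_j|z_j-v|\bigr)-1\quad\text{for all }z_1,\dots,z_D .
\end{equation}
\end{proposition}

The proof projects $Z$ onto a hypersurface, as in \citet{ji}. We choose the projection by maximizing a Chow form, which makes the bound independent of $M$.

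\section{Testing symmetry}\label{sec:test}

\subsection{Fair coins from a tensor statistic}

Fix a tensor representation $V$, with $N$, $Z$ and $D$ as in Proposition~\ref{prop:geom}. In this subsection the observations are i.i.d.\ with law $P$ on an arbitrary measurable space. For each $b\ge1$, let $T_b$ be a measurable $V$-valued function of $b$ observations.

\begin{assF}\leavevmode
\begin{enumerate}
\item[(F1)] $|T_b|\le1$, and changing one observation changes $T_b$ by at most $1/b$ in norm.
\item[(F2)] For each $P$ there is $T(P)\in V$ with $\E_P|T_b-T(P)|\le b^{-1/2}$ for all $b$.
\end{enumerate}
\end{assF}

These are conditions on the statistic, and they do not restrict $P$. We call $P$ \emph{$T$-null} if $\E_PT_b\in N$ for all $b$.

Given $v\in V$ with $\eta=\dist(v,Z)>0$, take $\lambda$ and $q$ from Proposition~\ref{prop:poly} and set $b=\lceil(100D\lambda)^2\rceil$. Divide $(D+1)b$ observations into $D+1$ blocks of size $b$, and let $Y_0,\dots,Y_D$ be the values of $T_b$ on the blocks. Define $F_v$ as the average of
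\begin{equation}\label{eq:kernel}
\re q(Y_1,\dots,Y_D)\;\mathbf 1\{|Y_0-v|\le1/(2\lambda)\}
\end{equation}
over all permutations of the $(D+1)b$ observations. The quantity \eqref{eq:kernel} can be very large when $\eta$ is small, but its average cannot.

\begin{lemma}\label{lem:coin}
Assume \textup{(F1)--(F2)}. Then $|F_v|\le2$ for all data. If $P$ is $T$-null, then $\E_PF_v=0$. If $|T(P)-v|\le1/(100\lambda)$, then $\E_PF_v\ge0.9$.
\end{lemma}

\paragraph*{Algorithm 1: An exact $p$-value from the statistic $T$}
\begin{enumerate}
\item Evaluate $T_{\lceil n/2\rceil}$ on the first $\lceil n/2\rceil$ observations. Round it to a point $v$ of a fixed finite $n^{-1/2}$-net of the unit ball of $V$, with error at most $n^{-1/2}$.
\item If $v\in Z$, put $J=0$. Otherwise form as many disjoint groups of $(D+1)b$ observations as the remaining data allow, and let $J$ be their number.
\item For each group, toss a coin whose probability of heads is $\frac12+\frac14F_v$. Let $S$ be the number of heads.
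\item With $U$ uniform on $(0,1)$ and independent of the rest, return
\begin{equation}\label{eq:binom}
p=2^{-J}\sum_{j>S}\binom Jj+U\,2^{-J}\binom JS .
\end{equation}
\end{enumerate}
If there are no observations, the algorithm returns $U$.

\begin{proposition}\label{prop:single}
Assume \textup{(F1)--(F2)}. If $P$ is $T$-null, then $p$ is uniform on $(0,1)$. For every $P$,
\[
\E_P\,p\le8\exp\bigl(-c_0\,n\,\dist(T(P),N)^2/D^7\bigr),
\]
where $c_0\in(0,1/5)$ is an absolute constant.
\end{proposition}

\subsection{Centering and combination}

We return to data in $\R^d$. Since $P$ need not have a mean, we use a robust center. For an integer $R\ge1$ put
\[
w_P(y)=\bigl(P(B(y,R))-\tfrac23\bigr)_+,\qquad
m_R(P)=\frac{\int w_P(y)\,dy}{\operatorname{vol}B(0,R)},\qquad
\mu_R(P)=\frac{\int y\,w_P(y)\,dy}{\int w_P(y)\,dy}.
\]
Let $\Lambda_L$ be the projection of $\mathbb H$ onto the tensor representation $V_L$ formed by the symmetric tensors of order at most $L$. Define
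\begin{equation}\label{eq:feature}
v_R(P)=\int\Phi(x-\mu_R(P))\,dP(x),\qquad T^{R,L}(P)=\frac{m_R(P)}{12R}\,\Lambda_Lv_R(P),
\end{equation}
with $T^{R,L}(P)=0$ if $m_R(P)=0$. Let $T_b^{R,L}$ be this functional evaluated at the empirical measure of $b$ observations.

\begin{lemma}\label{lem:feature}
The statistics $T^{R,L}_b$ satisfy \textup{(F1)--(F2)}, and every $P\in\Null$ is $T^{R,L}$-null.
\end{lemma}

The weights $\omega_{R,L}=1/(R(R+1)L(L+1))$, for integers $R,L\ge1$, sum to one. Assign disjoint subsamples of sizes $\lfloor\omega_{R,L}n\rfloor$ to the pairs $(R,L)$. Apply Algorithm~1 with $T^{R,L}$ to each, using independent randomization, to obtain $p_{R,L}$. Our $p$-value is
\begin{equation}\label{eq:pn}
p_n=\inf_{R,L}\bigl\{1-(1-p_{R,L})^{1/\omega_{R,L}}\bigr\}.
\end{equation}
Only finitely many pairs receive data. The others may be merged into one term, using one uniform variable and their total weight.

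\section{Main theoretical results}\label{sec:main}

Call $R$ \emph{admissible} for $P$ if $P(B(x_0,R/2))\ge3/4$ for some $x_0$. Every large $R$ is admissible. For such $R$, put
\[
\delta_{R,L}(P)=\dist\bigl(\Lambda_Lv_R(P),N\bigr),
\]
where $N$ is the cone in $V_L$. This measures how far the Gaussian-weighted moments of order at most $L$ are from having the symmetry under test.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $P\in\Null$ and every $\alpha\in(0,1)$, we have $\PP_P(p_n\le\alpha)=\alpha$.
\item Let $\kappa=2+7d(d^2-1)/2$. There is $c=c(d,r)>0$ such that, for every $P$, every admissible $R$ and every $L\ge1$,
\[
\E_P\,p_n\le40R^2L^2\exp\Bigl(-\frac{c\,n\,\delta_{R,L}(P)^2}{R^4L^\kappa}\Bigr).
\]
\end{enumerate}
\end{theorem}

By Markov's inequality, the probability of not rejecting at level $\alpha$ is at most $\E_Pp_n/\alpha$. Thus (ii) gives the rate $n^{-1/2}$ for the moments of each fixed order. The constants do not depend on the spectral gaps of the covariance matrix or on any smoothness. The next result expresses the power in terms of the law itself.

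\begin{theorem}\label{thm:power}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $P\notin\Null$ there are $c,C>0$ such that $\E_Pp_n\le Ce^{-cn}$ for all $n$.
\item Let $P_0$ have a finite mean. Let $\nu$ be a finite signed measure such that $P_\varepsilon=P_0+\varepsilon\nu$ is a probability for small $\varepsilon>0$, and suppose that $\liminf_{\varepsilon\downarrow0}\Delta(P_\varepsilon)/\varepsilon>0$. Then there are $c,C>0$ such that
\[
\E_{P_\varepsilon}p_n\le Ce^{-cn\varepsilon^2}\quad\text{for all small $\varepsilon$ and all $n$.}
\]
\item Fix $s>0$. Then $\E_Pp_n\to0$ uniformly over the laws $P$ that satisfy $\Delta(P)\ge(\log n)^{\kappa+1}/\sqrt n$ and $\E_P\exp(|X_1-x_0|/s)\le2$ for some $x_0$.
\end{enumerate}
\end{theorem}

The condition in (ii) says that the path is not tangent to $\Null$. The law $P_0$ may be discrete, have repeated eigenvalues or be spherically symmetric. The following proposition gives an example, and shows that the rate in (ii) is optimal and that the rate in (iii) is optimal up to the logarithm.

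\begin{proposition}\label{prop:lower}
Let $P_0=\mathcal N(0,I_d)$. Let $\varphi$ be a bounded measurable function with $\int\varphi\,dP_0=0$ that is not a.e.\ invariant under any $k\in\Od\setminus\{I_d\}$. Put $dP_\varepsilon=(1+\varepsilon\varphi)\,dP_0$. Then $\Delta(P_\varepsilon)$ and $\DF(P_\varepsilon)$ are at least $c\varepsilon$ for some $c>0$ and all small $\varepsilon$. If $n\varepsilon^2\to0$, every sequence of level $\alpha$ tests has power at most $\alpha+o(1)$ against $P_\varepsilon$.
\end{proposition}

One may take for $\varphi$ the indicator of a simplex with distinct edge lengths, minus its mean.

\section{Some particular cases}\label{sec:cases}

For the reflection hypothesis of Example~\ref{ex:groups} we can obtain a uniform rate, without logarithms, in the distance $\dF$. For a rigid motion $g$, write $\rho_P(g)=\dF(gP,P)$. The following condition, with $0<\eta<1/2$, rules out a periodicity of very small angle.

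\begin{assA}
$\rho_P(g)\le\eta^{-1}\rho_P(g^2)$ for every rigid motion $g$ whose linear part $k$ satisfies $\|k-I_d\|\le\eta$.
\end{assA}

\begin{theorem}\label{thm:refl}
Consider the reflection hypothesis, and let $\alpha,\beta\in(0,1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $d=2$ or $\mathcal D=\{0\}$. There is $C=C(d,\alpha,\beta)$ and, for each $n$, a test that rejects with probability exactly $\alpha$ under every $P\in\Null$, and with probability at least $1-\beta$ under every $P$ with $\DF(P)\ge C/\sqrt n$.
\item For all $d$, $\mathcal D$ and $\eta$ there is $C=C(d,\alpha,\beta,\eta)$ and, for each $n$, a test that rejects with probability exactly $\alpha$ under every $P\in\Null$, and with probability at least $1-\beta$ under every $P$ that satisfies \textup{(A$_\eta$)} and $\DF(P)\ge C/\sqrt n$.
\end{enumerate}
\end{theorem}

In (ii) the assumption is used only for the power. The rate in (i) is minimax optimal by Proposition~\ref{prop:lower}. The test in (i) is elementary. For an unknown axis in the plane, it records whether each block of data matches a reference block better through an orientation-preserving or an orientation-reversing motion. Under $H_0$ the outcomes are fair coins. Matching a distribution with its mirror image is also the basis of the chiral index of \citet{petitjean}.

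\begin{proposition}\label{prop:A}
Let $P_0$ have a density and a covariance matrix with simple spectrum, and let $K<\infty$. There is $\eta>0$ such that \textup{(A$_\eta$)} holds for every $P$ with $\dF(P,P_0)\le\eta$ that has a $C^1$ density $f$ with $\int(1+|x|)|\nabla f(x)|\,dx\le K$.
\end{proposition}

Hence, for large $n$, part (ii) covers the convergent sequences of laws that satisfy conditions (T1)--(T4) of \citet{source}.

\begin{remark}
One test can have the properties of Theorems~\ref{thm:power} and~\ref{thm:refl} together. Run the two tests on separate halves of the sample at level $1-\sqrt{1-\alpha}$, and reject if either rejects.
\end{remark}

\section{Discussion and concluding remarks}\label{sec:disc}

Ignorance of the position of a compact group of rigid motions prevents neither exact calibration nor power at the parametric rate. The strongest statement of this kind would be Theorem~\ref{thm:refl}(i) for all groups and all dimensions. We have not proved it. For reflections in dimension $d\ge3$, our argument leaves out the laws that violate (A$_\eta$), such as those invariant under a rotation of large odd order but not under half of that rotation. For general groups, the uniform result in Theorem~\ref{thm:power}(iii) has a logarithmic factor and a tail condition. Elliptical symmetry, which involves non-rigid transformations, is not covered.

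Apart from the test in Theorem~\ref{thm:refl}(i), our constructions are proofs of existence. Their constants are very large, and we do not propose them as practical substitutes for the bootstrap at moderate sample sizes. They also do not settle whether the bootstrap of \citet{source} remains valid without its assumptions.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Notation and conventions}

Integrals over a compact group refer to its Haar probability measure. We use the following standard results.

\emph{Images and degrees.} The image of an irreducible complex variety under a polynomial map has the same Euclidean and Zariski closure, and this closure is irreducible. If the map is linear, the degree does not increase \citep[Lemma~2]{heintz}. Projecting a projective variety from a point outside it preserves the dimension and does not increase the degree.

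\emph{Chow form} \citep[Chapter~3]{gkz}. Let $\mathcal K\subset\C^M$ be an irreducible algebraic cone of degree $D_0$, positive dimension and codimension $s\ge1$. There is a homogeneous polynomial $\mathrm{Ch}$ of degree $D_0$ in $e_1\wedge\dots\wedge e_s$, not identically zero on such products, with the following property. For independent $e_1,\dots,e_s$, it vanishes exactly when their span meets $\mathcal K\setminus\{0\}$.

\emph{Bounded differences} \citep[Section~6.1]{blm}. If a real function $W$ of $b$ independent variables changes by at most $a$ when one variable changes, then $\E e^{t(W-\E W)}\le e^{ba^2t^2/8}$ and $\PP(W-\E W>t)\le e^{-2t^2/(ba^2)}$ for $t>0$.

\emph{Half-spaces} \citep[Theorem~2.14.1]{vw}. The empirical measure $\widehat P$ of $b$ observations satisfies $\E_P\,\dF(\widehat P,P)\le C_d/\sqrt b$, with $C_d$ depending only on $d$.

\section{Proofs of the structural results}

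\begin{proof}[Proof of Proposition~\ref{prop:geom}]
\emph{Degree.} Put $a=d(d-1)/2$. Since $\mathrm O(d,\C)$ has two components, $Z$ is a union of at most $2r$ closures of sets $\pi(\mathrm{SO}(d,\C))W$, where $W$ is a linear subspace of some dimension $m\le M$. The Cayley matrices $(I+A)(I-A)^{-1}$, with $A$ complex antisymmetric and $\det(I-A)\ne0$, are dense in $\mathrm{SO}(d,\C)$. So each of these closures is the closure of the image of the polynomial map
\[
(A,w)\mapsto\det(I-A)^L\,\pi\bigl((I+A)(I-A)^{-1}\bigr)w,\qquad (A,w)\in\C^a\times W .
\]
This map has degree at most $dL$ in $A$ and is linear in $w$. Its image is therefore a linear image of an affine chart of the Segre--Veronese embedding of bidegree $(dL,1)$ of $\C\mathrm P^a\times\C\mathrm P^m$. That embedding has degree $\binom{a+m}{a}(dL)^a\le(dL(M+1))^a$, which proves the first claim.

\emph{Distance.} The first inequality in \eqref{eq:hyp} holds because $N\subseteq Z$. For the second, let $z=\pi(k)w=x+\mathrm iy$, where $x,y\in V$, $k\in\mathrm O(d,\C)$, and $w$ is fixed by a group $G$ among $G_1,\dots,G_r$. We show that
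\begin{equation}\label{eq:imag}
\dist(x,N)\le\sqrt2\,|y| .
\end{equation}
This suffices, since then $\dist(v,N)\le|v-x|+\sqrt2|y|\le\sqrt3\,|v-z|$, and such points $z$ are dense in $Z$.

The centralizer of $G$ in $\mathrm O(d,\C)$ is closed and preserves $V_\C^G$. The function $\psi(k)=\tr[(\log k^*k)^2]$ has compact sublevel sets. Multiplying $k$ on the right by an element of the centralizer, and changing $w$ accordingly, we may thus assume that $k$ minimizes $\psi$ on its coset. The polar decomposition gives $k=k_0e^{\mathrm iA}$, with $k_0\in\Od$ and $A$ real antisymmetric. If $B$ is real antisymmetric and commutes with $G$, minimality gives
\[
0=\frac{d}{dt}\psi(ke^{\mathrm itB})\Big|_{t=0}=4\tr(\mathrm iB\log k^*k)=-8\tr(BA).
\]
The average $\bar A=\int_GhAh^\top dh$ is the orthogonal projection of $A$ onto the space of these matrices $B$. Hence $\bar A=0$. Since $N$ and the norm are invariant under $\pi(k_0)$, we may take $k_0=I$.

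The operator $\Xi=d\pi(\mathrm iA)$ is Hermitian, so $f(t)=|e^{t\Xi}w|^2$ is convex. As $w$ is fixed by $G$, averaging gives $f'(0)=2\langle d\pi(\mathrm i\bar A)w,w\rangle=0$. Thus $f$ is nondecreasing on $[0,1]$, and
\[
|z-w|^2=f(1)-2f(\tfrac12)+f(0)\le f(1)-f(0)=|x|^2+|y|^2-|w|^2 .
\]
The map $\pi(k)$ preserves the bilinear form, so $|x|^2-|y|^2=\re z^\top z=\re w^\top w\le|w|^2$. Hence $|z-w|^2\le2|y|^2$. Since $\re w\in V^G$, this proves \eqref{eq:imag}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Translate so that $v=0$. We first find a polynomial $q_*$ of degree at most $D$ that vanishes on $Z$, has $q_*(0)=1$, and has no zero with $|z|<\eta/(2D)$. By taking a product over components, we may assume that $Z$ is irreducible, of dimension $m$. If $m=M-1$, its equation will do.

Otherwise let $\mathcal K$ be the closure of $\C\cdot Z$. Its projectivization is the projection of the projective closure of $Z$ from the point $0\notin Z$. So $\mathcal K$ is an irreducible cone of dimension $m+1$ and degree at most $D$. Put $s=M-m-1$. Choose orthonormal $e_1,\dots,e_s$ that maximize $|\mathrm{Ch}(e_1\wedge\dots\wedge e_s)|$, and let $E$ be their span. The maximum is positive, and every orthonormal basis of $E$ attains it.

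Let $y\in\mathcal K$ be a unit vector that is not orthogonal to $E$. After a change of basis of $E$, we have $y=e_1\cos\theta+u\sin\theta$, with $u$ a unit vector in $E^\perp$ and $0<\theta<\pi/2$. The trigonometric polynomial
\[
t\mapsto\mathrm{Ch}\bigl((e_1\cos t+u\sin t)\wedge e_2\wedge\dots\wedge e_s\bigr)
\]
has degree at most $D$, has maximal modulus at $0$, and vanishes at $\theta$. By Bernstein's inequality its derivative is bounded by $D$ times that modulus. So $\theta\ge1/D$ and $\sin\theta\ge1/(2D)$.

The orthogonal projection $\mathrm{pr}$ onto $E^\perp$ therefore satisfies $|\mathrm{pr}\,y|\ge|y|/(2D)$ on $\mathcal K\supseteq Z$. In particular it is proper on $Z$, so its fibers there are finite and $\mathrm{pr}\,Z$ is closed. Thus $\mathrm{pr}\,Z$ is a hypersurface of degree at most $D$ in $E^\perp\cong\C^{m+1}$, at distance at least $\eta/(2D)$ from $0$. Its normalized equation, composed with $\mathrm{pr}$, is the required $q_*$.

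Write $q_*=1+\sum_{j=1}^Dq_j$ with $q_j$ homogeneous of degree $j$. For a unit vector $u$, the polynomial $t\mapsto q_*(tu)$ is a product of at most $D$ factors $1-t/t_l$ with $|t_l|\ge\eta/(2D)$. Hence $|q_j(u)|\le(2D^2/\eta)^j/j!$. By the polarization inequality, the symmetric $j$-linear form $\tilde q_j$ associated with $q_j$ has norm at most $j^j/j!\le e^j$ times this bound, hence at most $\lambda^j/j!$. Take $q(z_1,\dots,z_D)=1+\sum_j\tilde q_j(z_1,\dots,z_j)$.
\end{proof}

\section{Auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
\emph{Boundedness.} Fix the data and permute them uniformly at random. By \eqref{eq:q}, the modulus of \eqref{eq:kernel} is at most
\[
e^{1/2}\max_{1\le j\le D}e^{\lambda|Y_j-Y_0|}\le e^{1/2}\Bigl(1+\sum_{j=1}^D\bigl(e^{\lambda|Y_j-Y_0|}-1\bigr)\Bigr).
\]
Fix $j$, and pair the $l$th observation of block $j$ with the $l$th observation of block $0$, for each $l$. Given the unordered pairs, their orientations are $b$ independent fair signs. The vector $Y_j-Y_0$ is an odd function of these signs, so it has mean zero. By (F1) it changes by at most $2/b$ when one sign changes. The Efron--Stein inequality, summed over coordinates, gives $\E|Y_j-Y_0|^2\le1/b$. By bounded differences and $\lambda/\sqrt b\le1/(100D)$,
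\[
\E e^{\lambda|Y_j-Y_0|}\le\exp\Bigl(\frac\lambda{\sqrt b}+\frac{\lambda^2}{2b}\Bigr)\le1+\frac1{50D}.
\]
Hence $|F_v|\le1.02\,e^{1/2}<2$.

\emph{Expectation.} Now let the data be i.i.d., and put $u=\E_PT_b$. The blocks are independent and $q$ is affine in each argument, so
\[
\E_PF_v=\re q(u,\dots,u)\;\PP_P\bigl(|Y_0-v|\le1/(2\lambda)\bigr).
\]
This vanishes if $u\in N$. If $|T(P)-v|\le1/(100\lambda)$, then (F2) gives $|u-v|\le\E_P|Y_0-v|\le1/(50\lambda)$. The first factor is then at least $0.97$ by \eqref{eq:q}. The second is at least $0.96$ by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Given $v$, the $J$ coins are i.i.d. If $P$ is $T$-null they are fair by Lemma~\ref{lem:coin}, so \eqref{eq:binom} is uniform.

For general $P$, put $\delta=\dist(T(P),N)$ and $\eta_*=\dist(T(P),Z)$. Then $\eta_*\ge\delta/\sqrt3$ by \eqref{eq:hyp}. Let $x=c_0n\delta^2/D^7$. We may assume $x\ge2$, since otherwise the bound is trivial. Consider the event
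\[
\mathcal E=\{|v-T(P)|\le\eta_*/(1200D^2)\}.
\]
If $c_0$ is small enough, then $n^{-1/2}+\lceil n/2\rceil^{-1/2}\le\eta_*/(2400D^2)$. By (F1), (F2) and bounded differences, again for small $c_0$,
\[
\PP_P(\mathcal E^c)\le\exp\bigl(-n\eta_*^2/(2400D^2)^2\bigr)\le e^{-x}.
\]
On $\mathcal E$ we have $\eta=\dist(v,Z)\ge\eta_*/2$, so $|v-T(P)|\le1/(100\lambda)$. By Lemma~\ref{lem:coin}, each coin shows heads with probability at least $0.7$. Also $\eta\le|v|\le1$, so $(D+1)b\le4\cdot600^2D^7/\eta^2$. Hence $J\ge50x$ on $\mathcal E$ if $c_0$ is small enough. By Hoeffding's inequality, the event $S<0.6J$ has conditional probability at most $e^{-J/50}$, and $p\le e^{-J/50}$ outside it. Thus $\E_Pp\le3e^{-x}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feature}]
We drop $R$ and $L$ from the notation. Put $\mathsf v=\operatorname{vol}B(0,R)$ and
\[
e(P,P')=\mathsf v^{-1}\int|w_P(y)-w_{P'}(y)|\,dy .
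\]
Since $\int P(B(y,R))\,dy=\mathsf v$, we have $m(P)\le1$. In the same way, $e(P,P')$ is at most the total variation norm of $P-P'$. We claim that
\begin{equation}\label{eq:lip}
12R\,|T(P)-T(P')|\le(1+4R)\,e(P,P')+\gamma(P,P').
\end{equation}
If $w_Pw_{P'}=0$ a.e., then $e(P,P')=m(P)+m(P')$ and \eqref{eq:lip} is clear. Otherwise both functions are positive at some point $y_0$. Two balls of probability greater than $2/3$ intersect, so $w_P$ and $w_{P'}$ vanish outside $B(y_0,2R)$. This ball contains $\mu(P)$ and $\mu(P')$. Therefore
\begin{equation}\label{eq:center}
m(P)|\mu(P)-\mu(P')|=\mathsf v^{-1}\Bigl|\int(y-\mu(P'))(w_P-w_{P'})(y)\,dy\Bigr|\le4R\,e(P,P').
\end{equation}
Also $|m(P)-m(P')|\le e(P,P')$ and $|v_R(P)-v_R(P')|\le|\mu(P)-\mu(P')|+\gamma(P,P')$. Together these give \eqref{eq:lip}.

Changing one of $b$ observations moves the empirical measure by at most $2/b$ in total variation norm. So \eqref{eq:lip} gives (F1).

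For (F2), let $\widehat P$ be the empirical measure. Fix $y$, and put $\theta=P(B(y,R))$ and $\hat\theta=\widehat P(B(y,R))$. If $\theta\ge1/3$, then $\E|\hat\theta-\theta|\le1/(2\sqrt b)\le3\theta/(2\sqrt b)$. If $\theta<1/3$, then $w_P(y)=0$ and
\[
w_{\widehat P}(y)\le(|\hat\theta-\theta|-\tfrac13)_+\le\tfrac34(\hat\theta-\theta)^2,
\]
whose mean is at most $3\theta/(4b)$. Integrating in $y$ gives $\E\,e(P,\widehat P)\le3/(2\sqrt b)$. Since $\E\,\gamma(P,\widehat P)\le1/\sqrt b$, (F2) follows from \eqref{eq:lip}.

Finally, $T(gP)=\pi(k)T(P)$ for every rigid motion $g$ with linear part $k$. Under \eqref{eq:null}, the law of $T_b$ is therefore invariant under $\pi(khk^\top)$ for all $h\in G_i$. So $\E_PT_b\in\pi(k)V_L^{G_i}\subseteq N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Under $P\in\Null$ the variables $p_{R,L}$ are independent and uniform, by Lemma~\ref{lem:feature} and Proposition~\ref{prop:single}. Hence $\PP_P(p_n\ge\alpha)=\prod_{R,L}(1-\alpha)^{\omega_{R,L}}=1-\alpha$ for all $\alpha$. This proves (i).

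For (ii), Bernoulli's inequality gives $p_n\le p_{R,L}/\omega_{R,L}\le4R^2L^2p_{R,L}$. If $P(B(x_0,R/2))\ge3/4$, then $w_P\ge1/12$ on $B(x_0,R/2)$, so $m_R(P)\ge2^{-d}/12$. As $N$ is a cone,
\[
\dist(T^{R,L}(P),N)\ge2^{-d}\delta_{R,L}(P)/(144R).
\]
Since $\dim V_L\le(L+1)^d$, we have $D\le C(d,r)L^{d(d^2-1)/2}$. Apply Proposition~\ref{prop:single} with at least $n/(4R^2L^2)-1$ observations. The term $-1$ costs a factor of at most $e^{c_0}\le5/4$.
\end{proof}

\section{Consistency and local power}

The group $\Od$ acts on $\mathbb H$ by a strongly continuous orthogonal representation $\pi$ that commutes with $\Lambda_L$. Let $\Pi_{i,k}=I-\int_{G_i}\pi(khk^\top)\,dh$, the projection onto the orthogonal complement of the vectors fixed by $kG_ik^\top$. For admissible $R$,
\begin{equation}\label{eq:delta}
\delta_{R,L}(P)=\min_{i,k}|\Lambda_L\Pi_{i,k}v_R(P)|,\qquad
|\Pi_{i,k}v_R(P)|=\gamma(P,P^{i,k})\ge\Delta(P).
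\end{equation}
Here $P^{i,k}\in\Null$ is the average of $P$ over the motions in \eqref{eq:null} with center $\mu_R(P)$.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
(i) Fix an admissible $R$. By \eqref{eq:delta},
\begin{equation}\label{eq:trunc}
\delta_{R,L}(P)\ge\min_{i,k}\gamma(P,P^{i,k})-|(I-\Lambda_L)v_R(P)| .
\end{equation}
The minimum is attained, by continuity and compactness, and it is positive because $P\notin\Null$. The last term tends to zero as $L\to\infty$. So $\delta_{R,L}(P)>0$ for some $L$, and Theorem~\ref{thm:main}(ii) applies.

(ii) Choose $R$ so that $P_0$ gives mass greater than $3/4$ to a ball of radius $R/2$. Then $R$ is admissible for $P_\varepsilon$ when $\varepsilon$ is small. By translation invariance, assume $\mu_R(P_0)=0$. By \eqref{eq:center}, $\mu_\varepsilon=\mu_R(P_\varepsilon)$ is $O(\varepsilon)$. Write $v_\varepsilon=v_R(P_\varepsilon)=v_0+\varepsilon u_\varepsilon$. The map $f(\mu)=\int\Phi(x-\mu)\,dP_0(x)$ is $C^1$, and
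\[
u_\varepsilon=f'(0)\,\mu_\varepsilon/\varepsilon+\int\Phi\,d\nu+o(1).
\]
Thus $u_\varepsilon$ approaches a bounded subset of a finite-dimensional space. In particular it is bounded, and $\limsup_{\varepsilon\downarrow0}|(I-\Lambda_L)u_\varepsilon|\to0$ as $L\to\infty$.

We next show that there are numbers $\theta_L\to0$ such that
\begin{equation}\label{eq:secant}
|(I-\Lambda_L)(\pi(k)v_0-v_0)|\le\theta_L|\pi(k)v_0-v_0|\quad\text{for all }k\in\Od .
\end{equation}
It suffices to show that the nonzero vectors $\pi(k)v_0-v_0$, once normalized, form a relatively compact set. Take a sequence of them, with $k_j\to k$, and let $\Gamma$ be the stabilizer of $v_0$. If $k\notin\Gamma$, the normalized vectors converge. If $k\in\Gamma$, then $\pi(k_j)v_0=\pi(e^{A_j})v_0$ for nonzero antisymmetric matrices $A_j\to0$ that are orthogonal to the Lie algebra of $\Gamma$. The map $A\mapsto\pi(e^A)v_0=\int\Phi(e^Ax)\,dP_0(x)$ is $C^1$, because $P_0$ has a finite mean. The kernel of its derivative at $0$ is the Lie algebra of $\Gamma$. So the normalized vectors converge along any subsequence on which $A_j/\|A_j\|$ converges. This proves \eqref{eq:secant}.

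Let $\Pi=\Pi_{i,k}$. The vector $\Pi v_0$ is the average of the vectors $v_0-\pi(khk^\top)v_0$, each of norm at most $2|\Pi v_0|$. By \eqref{eq:secant},
\[
|(I-\Lambda_L)\Pi v_0|\le2\theta_L|\Pi v_0|\le2\theta_L(|\Pi v_\varepsilon|+\varepsilon|u_\varepsilon|).
\]
When $\theta_L<1/2$, this and \eqref{eq:delta} give
\[
\delta_{R,L}(P_\varepsilon)\ge(1-2\theta_L)\Delta(P_\varepsilon)-\varepsilon\bigl(2\theta_L|u_\varepsilon|+|(I-\Lambda_L)u_\varepsilon|\bigr).
\]
For a large fixed $L$, the right side is at least a positive multiple of $\varepsilon$ for all small $\varepsilon$. Apply Theorem~\ref{thm:main}(ii).

(iii) For $R=\lceil5s\rceil$, Markov's inequality gives $P(B(x_0,R/2))\ge3/4$. Then $w_P$ vanishes outside $B(x_0,3R/2)$, so $|\mu_R(P)-x_0|\le3R/2$. The number $|(I-\Lambda_L)\Phi(x)|^2$ is the probability that a Poisson variable with mean $|x|^2$ exceeds $L$. It is at most $e^{-L}$ when $|x|\le\sqrt L/e$. Hence
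\[
|(I-\Lambda_L)v_R(P)|\le e^{-L/2}+2\exp\bigl(-(\sqrt L/e-3R/2)/s\bigr)\le1/n
\]
for $n\ge2$ and $L=\lceil C_s\log^2n\rceil$, with $C_s$ large. By \eqref{eq:trunc}, $\delta_{R,L}(P)\ge\Delta(P)-1/n$. For large $n$, Theorem~\ref{thm:main}(ii) then bounds $\E_Pp_n$ by $C\log^4n\,\exp(-c\log^2n)$, uniformly in $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $d_*$ be either $\gamma$ or $\dF$. Suppose that the $d_*$-distance from $P_\varepsilon$ to $\Null$ is $o(\varepsilon)$ along a sequence $\varepsilon\to0$. Passing to a subsequence, we find motions $g_\varepsilon(x)=k_\varepsilon x+t_\varepsilon$ with $d_*(g_\varepsilon P_\varepsilon,P_\varepsilon)=o(\varepsilon)$, where all $k_\varepsilon$ are conjugate to one element other than $I_d$. We may assume $k_\varepsilon\to k\ne I_d$.

It follows that $d_*(\mathcal N(t_\varepsilon,I_d),P_0)=O(\varepsilon)$. For both distances, $d_*(\mathcal N(t,I_d),P_0)$ is at least a constant times $\min(|t|,1)$. So we may also assume that $t_\varepsilon/\varepsilon$ converges to some $t$. Then $(g_\varepsilon P_\varepsilon-P_\varepsilon)/\varepsilon$ converges in total variation to the measure with $P_0$-density $\varphi(k^\top x)-\varphi(x)+\langle t,x\rangle$. This density must vanish a.e. Since $\varphi$ is bounded, $t=0$, and $\varphi$ is invariant under $k$. This is a contradiction.

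Finally, $P_0\in\Null$. The chi-square divergence of $P_\varepsilon^{\otimes n}$ from $P_0^{\otimes n}$ is $(1+\varepsilon^2\int\varphi^2dP_0)^n-1$, which tends to zero when $n\varepsilon^2\to0$.
\end{proof}

\section{Reflections}

Write $\rho=\rho_P$. By invariance of $\dF$, we have $\rho(gg')\le\rho(g)+\rho(g')$ and $\rho(g^{-1})=\rho(g)$. Let $\sigma$ be the reflection through an affine subspace with dimension in $\mathcal D$. Then $\frac12(P+\sigma P)\in\Null$, so
\begin{equation}\label{eq:half}
\DF(P)\le\rho(\sigma)/2 .
\end{equation}
Both tests below use a number of blocks that does not depend on $n$. The blocks have the largest possible common size $b$, and their empirical measures are $\widehat P_0,\widehat P_1,\dots$. If $b=0$, we reject with probability $\alpha$, and the power statement is empty for large $C$. The distance between two of these measures, after a rigid motion, is a multiple of $1/b$ and a semialgebraic function of the data and the motion. So the infima below are attained and measurable.

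\begin{proof}[Proof of Theorem~\ref{thm:refl}(i)]
For mirrors of dimension $0$, let $\Gamma^+$ be the translations and $\Gamma^-$ the point reflections. For mirrors of dimension $1$ in the plane, let $\Gamma^+$ and $\Gamma^-$ be the motions that preserve and reverse orientation. Suppose first that $\mathcal D$ has one element. Take $J=\lceil\log_2(1/\alpha)\rceil$, and for $j=1,\dots,J$ put
\[
d_j^\pm=\min_{g\in\Gamma^\pm}\dF(g\widehat P_j,\widehat P_0).
\]
Let $S_j$ be the sign of $d_j^--d_j^+$, with ties broken by a fair coin.

Under $H_0$, some $\sigma\in\Gamma^-$ preserves $P$. Applying $\sigma$ to block $j$ preserves its law and interchanges $d_j^+$ and $d_j^-$. Given $\widehat P_0$, the signs are therefore independent and fair. Let $S$ count the positive signs, and reject when \eqref{eq:binom} is at most $\alpha$. This test is exact, and it rejects whenever all signs are positive.

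Every $g\in\Gamma^-$ equals $\tau\sigma$, where $\sigma$ is a reflection of the given type and $\tau$ is a translation, possibly trivial, that commutes with $\sigma$. For a half-space $F$, the sets $F,\tau F,\tau^2F$ are nested. Hence $\rho(\tau)\le\rho(\tau^2)=\rho(g^2)\le2\rho(g)$, and $\rho(\sigma)\le3\rho(g)$. By \eqref{eq:half}, $\rho(g)\ge\frac23\DF(P)$.

With probability at least $1-\beta$, all the $\widehat P_j$ are within $\varepsilon=(2J+1)C_d/(\beta\sqrt b)$ of $P$. On this event $d_j^+\le2\varepsilon$ and $d_j^-\ge\frac23\DF(P)-2\varepsilon$. So all signs are positive if $\DF(P)>6\varepsilon$.

If $d=2$ and $\mathcal D=\{0,1\}$, use $2J+1$ blocks. Let $S_j$ be the product of two signs, one of each type, computed from different blocks. Given $\widehat P_0$, the product is fair as soon as one factor is fair. The power bound is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}(ii)]
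Let $\mathcal Q$ be the set of linear reflections with mirror dimension in $\mathcal D$.

\emph{Step 1: motions close to a reflection.} Assume (A$_\eta$), and let $g$ have linear part $k$ with $\|k-Q\|\le\eta$ for some $Q\in\mathcal Q$. We claim that
\begin{equation}\label{eq:near}
\DF(P)\le2\rho(g)/\eta .
\end{equation}
Along the segment from $Q$ to $k$, all eigenvalues stay within $\eta$ of $\pm1$. So $\R^d$ is an orthogonal sum of $k$-invariant subspaces $E_+$ and $E_-$, on which $k$ is within $\eta$ of $I$ and $-I$, and $\dim E_+\in\mathcal D$. The motion $g$ acts separately on the two components. Its action on $E_-$ has a unique fixed point $y$, because $I-k$ is invertible there. The reflection $\sigma$ through $y+E_+$ commutes with $g$. The motion $g'=\sigma g$ has linear part within $\eta$ of $I_d$, and $g'^2=g^2$. By (A$_\eta$),
\[
\rho(\sigma)\le\rho(g)+\rho(g')\le(1+2/\eta)\rho(g).
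\]
Now \eqref{eq:half} gives \eqref{eq:near}.

\emph{Step 2: alignment.} Use $J+1$ blocks, with $J$ chosen below. For $j\ge1$, let $A_j\subseteq\Od$ be the set of linear parts of the motions $g$ that minimize $\dF(g\widehat P_0,\widehat P_j)$. Draw $K_j$ from Haar measure conditioned on the open $\eta/4$-neighborhood of $A_j$. Given $\widehat P_0$, the $K_j$ are i.i.d.\ with some law $\mathsf M$. Applying to block $j$ a reflection with linear part $Q$ replaces $A_j$ by $QA_j$. Hence, under $H_0$, the law $\mathsf M$ is invariant under left multiplication by some $Q\in\mathcal Q$.

Now assume (A$_\eta$) and $\DF(P)>16\varepsilon/\eta$, where $\varepsilon=10C_d/(\beta\sqrt b)$. With probability at least $1-\beta/2$ we have $\dF(\widehat P_0,P)\le\varepsilon$. Fix such a $\widehat P_0$. Let $\mathcal B$ be the set of linear parts of the motions with $\rho(g)\le4\varepsilon$, and let $\mathcal B^+$ be its $\eta/4$-neighborhood. If $\dF(\widehat P_j,P)\le\varepsilon$, the minimum defining $A_j$ is at most $2\varepsilon$, so $A_j\subseteq\mathcal B$. Thus $\mathsf M(\mathcal B^+)\ge0.9$.

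For $k,k'\in\mathcal B$, the matrix $k'k^\top$ is the linear part of a motion with $\rho\le8\varepsilon$. By \eqref{eq:near}, $\|k'-Qk\|>\eta$ for all $Q\in\mathcal Q$. So $\mathcal B^+$ and $Q\mathcal B^+$ are at distance at least $\eta/2$. The function $\phi(k)=(1-2\dist(k,\mathcal B^+)/\eta)_+$ therefore satisfies
\begin{equation}\label{eq:sep}
\int\bigl(\phi(k)-\phi(Qk)\bigr)\,d\mathsf M(k)\ge0.8\quad\text{for all }Q\in\mathcal Q .
\end{equation}

\emph{Step 3: the test.} By the Arzel\`a--Ascoli and Stone--Weierstrass theorems, there is a finite list of polynomials on $\Od$, depending only on $d$ and $\eta$, that approximates every $(2/\eta)$-Lipschitz function $\Od\to[0,1]$ uniformly within $0.1$. Let $L\ge1$ bound their degrees, and put
\[
\Psi(k)=\frac1{2(L+1)}\bigl(d^{-\ell/2}k^{\otimes\ell}\bigr)_{0\le\ell\le L}\in V=\bigoplus_{\ell\le L}(\R^{d\times d})^{\otimes\ell}.
\]
Under left multiplication, $V$ is a tensor representation, $\Psi(Qk)=\pi(Q)\Psi(k)$ and $|\Psi|\le1/2$. Sample means of $\Psi$ satisfy (F1)--(F2). Apply Algorithm~1 to $K_1,\dots,K_J$ with this statistic, and reject when $p\le\alpha$. Under $H_0$, the vector $u=\int\Psi\,d\mathsf M$ lies in $N$. So the test is exact, conditionally on $\widehat P_0$.

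Each polynomial in the list is a linear function of $\Psi$. Hence \eqref{eq:sep} implies $|u-\pi(Q)u|\ge2\delta$ for all $Q\in\mathcal Q$, with $\delta=\delta(d,\eta)>0$. That is, $\dist(u,N)\ge\delta$. Choose $J$ so that $8\exp(-c_0J\delta^2/D^7)\le\alpha\beta/2$. By Proposition~\ref{prop:single} and Markov's inequality, the conditional probability of not rejecting is at most $\beta/2$. Since $J$ does not depend on $n$, the condition $\DF(P)>16\varepsilon/\eta$ follows from $\DF(P)\ge C/\sqrt n$ for a suitable $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Represent a motion $g$, with linear part $k$, by the matrix $I+E$ in homogeneous coordinates, and put $[g]=\|E\|$. If $[g]\le1/2$, integrating $\nabla f$ along the segment from $x$ to $g(x)$ gives $\int|f\circ g-f|\le C[g]$, with $C=C(d,K)$. After enlarging $C$, we have $\rho_P(g)\le C\min([g],1)$ for all $g$.

A symmetry of $P_0$ fixes the mean, and its linear part commutes with the covariance matrix. That linear part is therefore diagonal in the principal frame, with entries $\pm1$. So the closed set
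\[
W=\{g:\|k-I_d\|\le\tfrac12,\ [g]\ge\tfrac1{10}\}
\]
contains no symmetry of $P_0$. The function $\rho_{P_0}$ is continuous, because $P_0$ has a density, and it tends to $1$ as the translation part tends to infinity. Hence $\rho_{P_0}\ge2c$ on $W$ for some $c>0$. If $\dF(P,P_0)\le c/2$, then $\rho_P\ge c$ on $W$.

Let $0<[g]<1/10$ and $j=\lfloor1/(3[g])\rfloor$. Then $7/30\le j[g]\le1/3$ and $\|(I+E)^j-I-jE\|\le e^{1/3}-4/3<0.07$. So $g^j\in W$, and $\rho_P(g)\ge c/j\ge c[g]$. We conclude that $\rho_P(g)\ge c\min([g],1)$ whenever $\|k-I_d\|\le1/2$.

If $\|k-I_d\|\le1/4$, then $\|k^2-I_d\|\le1/2$. Also $[g^2]\ge[g]$, because $g^2(x)-x=(k+I_d)(g(x)-x)$. Hence $\rho_P(g)\le(C/c)\rho_P(g^2)$. Take $\eta=\min(1/4,\,c/2,\,c/C)$.
\end{proof}

\end{document}
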